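# A Square-Root Law for Sexual Reproduction with One Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the Redfield model with truncation selection and linked genes, for an infinite population and without any normal or weak-selection approximation. An individual survives if it carries at most $T$ mutations, and it receives on average $U$ new ones. We prove that with one crossover per meiosis the fitness of every uninvadable stationary state tends to one when $U$ is small compared with both $\sqrt T$ and the number of genes. This needs no recessivity or mate choice, and it holds for any male mutation bias. For a fixed genome we find the exact fitness as $T\to\infty$: it is set by the most mutable block which crossover cannot split. No crossover rule tolerates $U\gg T^{2/3}$ at fixed male bias.

## I. Introduction

Meiosis cuts a chromosome only once or twice, while much of the theory of sex lets every gene recombine freely. Is so little recombination enough to pay for the males?

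Redfield [1] found that a high male mutation rate can make sex worse than cloning. Stauffer, de Oliveira, Moss de Oliveira and Zorzenon dos Santos [2] restored its advantage by making most mutations recessive, or by letting females choose their mates. They also simulated bit-string genomes with one crossover, including the Penna ageing model [3]. Their evidence is numerical and concerns particular parameter values. Chasnov [4] later treated the advantage from recessivity analytically.

A different advantage comes from interactions between mutations. Kimura and Maruyama [5] showed that an asexual population with mutation rate $\mu$ has fitness $e^{-\mu}$ whatever the interactions, and that sex can do better. Kondrashov [6] and Charlesworth [7] developed this idea by numerical iteration and normal approximations, including restricted recombination. For free recombination such approximations predict that the tolerable mutation rate grows like the square root of the number of mutations carried [6,8].

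The rigorous many-gene results closest to ours remove linkage. Evans, Steinsaltz and Wachter [9] take a limit in which recombination is much faster than mutation and selection. Lewis-Pye and Montalbán [10] treat additive fitness and restore linkage equilibrium at each recombination step. Alberti and Baake [11] allow linkage but have one selected site. We know of no proof of a square-root law for linked genes.

The present paper gives one, with constants independent of the number of genes. Chapter II states the model and the results. Chapter III bounds the fluctuations in a stationary population. Chapter IV shows that a short mutation-free segment invades any population whose fitness is too low, and Chapter V completes the proofs. Following a single line of descent is a familiar method for asexual models [12]; here it is combined with a schedule of crossovers.

## II. Redfield Model with Crossover

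There are $n$ genes at distinct points of $(0,1)$. A haplotype $X$ lists the number of mutations at each gene. For real $z$, let $X(z)$ count its mutations at positions $\le z$, and put $|X|=X(1)$. The mutation-free haplotype is $0$. New mutations fall on the genes according to a probability distribution $\nu$.

Fix an integer $T\ge1$. The gametes have a distribution $\gamma$ on the finite set of haplotypes with $|X|\le T$. One generation has three steps.

1. Draw $X,Y$ independently from $\gamma$. A fair coin decides which is the egg. Add Poisson mutations, of intensity $u_f\nu$ to the egg and $u_m\nu$ to the sperm, where $u_f,u_m>0$. This gives $X'=X+M$ and $Y'=Y+M'$. The number $K=|M|+|M'|$ is Poisson with mean $U=u_f+u_m$.
2. The zygote survives if $N=|X'|+|Y'|\le T$. The probability $w$ of this event is the fitness.
3. Draw a finite set $\Gamma\subset(0,1)$ of crossover points. The new gamete copies $X'$ and $Y'$ alternately, switching at these points and starting with either one with probability $1/2$. Its distribution given survival is $\Phi(\gamma)$.

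In Redfield's notation $u_f=\mu/2$ and $u_m=\alpha\mu/2$. A state is stationary if $w>0$ and $\Phi(\gamma)=\gamma$. We call $\Lambda=-\ln w$ its load.

We assume that there are $p>0$ and $R\ge1$ such that, for every Borel set $A\subset(0,1)$ of length $|A|$,

$$\Pr(\Gamma\text{ is a single point, lying in }A)\ge p|A|,\qquad E\,\#(\Gamma\cap A)\le R|A|. \tag{1}$$

One uniform crossover, the rule of ref. 2 with a continuous crossing point, has $p=R=1$. Poisson crossovers also satisfy (1). So do several chromosomes with Poisson crossovers, joined by gene-free spacers which each contain a uniform crossover with probability $1/2$. A block without recombination counts as one gene.

Let $b$ be the largest mass which $\nu$ gives to one gene, and choose $\kappa$ so that

$$\nu(I)\le b+\kappa|I|\quad\text{for all intervals }I. \tag{2}$$

Every genome has such a $\kappa$. For $n$ equally mutable genes at spacing $1/n$ we have $b=1/n$ and $\kappa=1$. Below, $C$ and $c$ denote positive constants which may change from line to line and, unless stated otherwise, depend only on $p,R,\kappa$.

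Without back mutation a population can be stationary merely because the good alleles are absent. To exclude this, follow the line of descent of one copy of a gene $x$. In each generation its haplotype plays the role of $X$, the partner $Y$ is drawn from $\gamma$, and the line passes to the gamete which takes $x$ from $X'$. The line dies if $N>T$.

Let $P_x$ be the substochastic transition matrix of this line, and $S_t(X)$ its probability of surviving $t$ generations from $X$. Extra mutations cannot increase $S_t$. Hence the spectral radius of $P_x$ is $\rho_x=\lim_t S_t(0)^{1/t}$. Since $X'$ and $Y'$ are exchangeable,

$$\gamma P_x=w\,\Phi(\gamma). \tag{3}$$

A stationary state is *uninvadable* if $\rho_x\le w$ for every gene $x$. Lemma 1 shows that such states exist. They include every stationary state which is approached from the mutation-free population, and every asymptotically stable one.

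Put

$$\psi(z)=-\ln\frac{e^{-u_fz}+e^{-u_mz}}2,\qquad \xi=\frac{U(1+U)}T .$$

Note that $\psi(0)=0$ and $0\le\psi'\le U/2$ on $[0,\infty)$.

**Theorem 1.** *Every uninvadable stationary state satisfies*

$$\psi(b)\le\Lambda\le 2\psi(b)+C(1+\xi). \tag{4}$$

*If $\xi\le1/2$, then*

$$\psi(b)\le\Lambda\le\psi(b)+C\,\bigl(\xi\ln(1/\xi)\bigr)^{1/3}, \tag{5}$$

*where in (5) the constant also depends on an upper bound for $Ub$.*

**Theorem 2.** *For any distribution of $\Gamma$, every stationary state satisfies*

$$\frac{U}{8\lceil T/u\rceil^{2}}\le\Lambda\le U,\qquad u=\min(u_f,u_m).$$

For equally spaced, equally mutable genes, (5) gives $w\to1$ whenever $U=o(\min(\sqrt T,n))$, uniformly in $\alpha$. Suppose that each female has $\beta>2$ offspring. Then there is $c>0$, depending also on $\beta$, such that the sexual population replaces itself ($\beta w/2>1$) whenever

$$U\le c\min(\sqrt T,n).$$

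An asexual population needs $\mu\le\ln\beta$, however large $T$ is. In the other direction, Theorem 2 gives $w\to0$ if $U\gg T^{2/3}$ at fixed $\alpha$.

For a fixed genome and fixed mutation rates, (5) gives the exact limit

$$\lim_{T\to\infty}w=\tfrac12\left(e^{-\mu b/2}+e^{-\alpha\mu b/2}\right), \tag{6}$$

and by (4) the fitness never exceeds this value. Thus sex more than doubles the asexual fitness, for all large $T$, exactly when

$$e^{-\mu b/2}+e^{-\alpha\mu b/2}>4e^{-\mu}.$$

If $\mu(1-b/2)\ge\ln4$, this holds for every $\alpha$.

## III. Stationary States

Write $E^*$ and $\Pr^*$ for expectation and probability given survival of the zygote. Put $y=E^*(T-N)\ge0$. Meiosis transmits on average half of the mutations, so in a stationary state

$$E|X|=(T-y)/2. \tag{7}$$

**Lemma 1.** *Every stationary state has $w\ge e^{-U}$. Uninvadable stationary states exist. A stationary state is uninvadable if it is the limit of a trajectory $\gamma_t$ with $\gamma_0(0)>0$.*

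*Proof.* Keeping only the event $K=0$ and using (7),

$$w(1+y)=E(T+1-N)_+\ge e^{-U}E(T+1-|X|-|Y|)\ge e^{-U}(1+y). \tag{8}$$

For existence we use the standard device of a small immigration. For $0<\eta<1$, the map $(1-\eta)\Phi+\eta\delta_0$ is continuous on the compact convex set $\{\gamma(0)\ge\eta\}$ and maps it into itself. By Brouwer's theorem it has a fixed point $\gamma_\eta$. Immigration only lowers $E|X|$, so (8) still gives $w_\eta\ge e^{-U}$.

By (3), $\gamma_\eta P_x\le w_\eta\gamma_\eta/(1-\eta)$ entrywise. Hence $\eta S_t(0)\le(w_\eta/(1-\eta))^t$, and $\rho_x\le w_\eta/(1-\eta)$. Take a convergent subsequence as $\eta\to0$. The spectral radius is continuous, so the limit is stationary and uninvadable.

Finally let $\gamma_t\to\gamma$. Then $\gamma_t(0)>0$ for all $t$, and for each $\eta>0$ we have $\gamma_t\ge(1-\eta)\gamma$ from some time $t_0$ on. The matrix $P_x$ is linear, with nonnegative coefficients, in the distribution of partners. Iterating (3) therefore gives

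$$w_{t_0}\cdots w_{t_0+t-1}\ge\gamma_{t_0}(0)(1-\eta)^tS_t(0).$$

Hence $w\ge(1-\eta)\rho_x$. ∎

We measure differences between haplotypes by

$$\|X-Y\|=\int_0^1|X(z)-Y(z)|\,dz+|X(1)-Y(1)|.$$

A distribution $\pi$ has *width* $s$ if some haplotype $H$ satisfies $E_\pi\|Y-H\|\le s$ and $\bigl||H|-T/2\bigr|\le s$. Put $\sigma=U/(1-w)$.

**Lemma 2.** *Let $\gamma$ be stationary.*

*(a) It has width $C\sigma/w$.*

*(b) There is a set $G$ with $\gamma(G)\ge\sqrt{w/2}$ such that $\gamma(\cdot\mid G)$ has width $C\sigma$.*

*Proof.* By (7), $E(T-N)=y-U$, while $E(T-N)_+=wy$. Thus

$$0\le E(N-T)_+=U-(1-w)y.$$

This gives $y\le\sigma$ and $E|N-T|\le2\sigma$, so $E|N-EN|\le4\sigma$. Conditioning on $X$ and using Jensen's inequality and (7),

$$E\bigl||X|-T/2\bigr|\le5\sigma. \tag{9}$$

Let $D(z)=X'(z)-Y'(z)$. The two possible gametes from a single crossover at $z$ carry $N/2\pm(D(z)-D(1)/2)$ mutations. New gametes again obey (9), so (1) implies

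$$p\int_0^1E^*|D(z)-D(1)/2|\,dz\le5\sigma. \tag{10}$$

Given the coin, $|X'|$ and $|Y'|$ are independent and the survival probability is still $w$. Survival is a decreasing event, so conditioning on it cannot raise the mean of an increasing function of $|X'|$. Hence $E^*(|X'|-T/2)_+\le6\sigma$. Similarly $E^*K\le U$.

Since $E^*|X'|=(T-y)/2$, it follows that $E^*\bigl||X'|-T/2\bigr|\le13\sigma$ and $E^*|D(1)|\le26\sigma$. With (10) and $\|M\|+\|M'\|\le2K$ we obtain

$$E^*\Bigl[\|X'-Y'\|+\|X-Y\|+\bigl||X|-T/2\bigr|\Bigr]\le C\sigma. \tag{11}$$

(a) Take two independent survivors $(X,Y,K)$ and $(\tilde X,\tilde Y,\tilde K)$. On the event $O=\{|X|+K\le|\tilde X|+\tilde K\}$ the combination $(X,\tilde Y,K)$ also survives. Dropping the other conditions,

$$(E^*\otimes E^*)\bigl[\|X-\tilde Y\|;O\bigr]\le w^{-1}E^*\|X-Y\|.$$

The triangle inequality and the symmetry between the two survivors give $(E^*\otimes E^*)\|Y-\tilde Y\|\le C\sigma/w$. By (11), some value $H$ of $\tilde Y$ therefore satisfies

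$$E^*\|Y-H\|+\bigl||H|-T/2\bigr|\le C\sigma/w.$$

The same bound holds with $X'$ or $Y'$ in place of $Y$. A new gamete $Z$ satisfies, for every $z$,

$$|Z(z)-H(z)|\le|X'(z)-H(z)|+|Y'(z)-H(z)|+\sum_{z'\in\Gamma}|D(z')|.$$

The last sum has mean at most $R\,E^*\|X'-Y'\|$. Since $Z$ has distribution $\gamma$, this proves (a).

(b) Let $F(k)=\gamma(|Y|\le k)$ and $\epsilon=\sqrt{w/2}$. Suppose that a zygote survives and that both $F(T-K-|X|)$ and $F(T-K-|Y|)$ are below $\epsilon$. Then $F(|Y|)$ and $F(|X|)$ are both below $\epsilon$, which has unconditional probability at most $\epsilon^2=w/2$. By symmetry,

$$\Pr{}^*\bigl(F(T-K-|X|)\ge\epsilon\bigr)\ge1/4.$$

So this event contains a value $(H,k)$ of $(X,K)$ for which the conditional version of (11) holds, with $4C$ in place of $C$. Given this value and survival, $Y$ has distribution $\gamma(\cdot\mid G)$ with $G=\{|Y|\le T-k-|H|\}$. ∎

## IV. Invasion by a Clean Segment

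A line which keeps a short segment free of mutations pays a little in every generation, but gains a margin against the threshold. The difficulty is that the genes next to this segment are seldom replaced, and so accumulate mutations. We replace them on a fixed schedule, using partners which fit at the cut. The cost of fitting is bounded by an entropy version of a counting lemma of Katz and Tao [13].

**Lemma 3.** *Let $Y_0,\dots,Y_r$ be independent with a common distribution on a finite set, and let $A$ be a subset of probability at least $1/2$. For each $i\ge1$, fix an index $k(i)<i$ and a function $\phi_i$. Let $h_i$ be the entropy of $\phi_i(Y_0)$. Then*

$$\Pr\bigl(Y_0\in A,\ \phi_i(Y_i)=\phi_i(Y_{k(i)})\text{ for all }i\bigr)\ge\tfrac12e^{-2\sum h_i}.$$

*Proof.* Instead draw the $Y_i$ successively, each conditioned to satisfy its equality. By induction each still has the common distribution. Let $q_i$ be the probability, under that distribution, of the observed value of $\phi_i$. In the new experiment $-\ln q_i$ is nonnegative with mean $h_i$, and the required probability is the mean of $1_{\{Y_0\in A\}}\prod q_i$. Apply Jensen's inequality conditionally on $Y_0\in A$. ∎

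**Lemma 4.** *Let $\gamma$ be stationary and uninvadable. Suppose that $\gamma(G)=q>0$ and that $\pi=\gamma(\cdot\mid G)$ has width $s\ge U$. Let $m\ge2$ be an integer and put $\ell=2800Rms/T$. If $\ell\le1/(4R)$, then*

$$\Lambda\le\psi(b)+\ln\frac1q+C\,\frac{(1+U)ms}{T}+C\,\frac{\ln m}{m}. \tag{12}$$

*Proof.* Let $H$ be the haplotype in the definition of width, and put $d_Y(z)=Y(z)-H(z)$. The set $G'=\{Y\in G:\|Y-H\|\le2s\}$ has $\gamma(G')\ge q/2$. Write $\pi'=\gamma(\cdot\mid G')$ and $f(z)=E_{\pi'}|d_Y(z)|$. Then $\int_0^1f+f(1)\le2s$.

*Step 1: the segment.* Put $\delta=1/(8Rm)$. For $a\in(-\ell,1)$ let

$$a_-=a,\qquad a_+=a+\ell,\qquad I=(a_-,a_+],\qquad J=(a_--\delta,\ a_++\delta].$$

For $j\ge1$ define windows on the two sides of $I$:

$$W_j^+=(a_++\delta8^{-j},\ a_++\delta8^{1-j}],\qquad W_j^-=(a_--\delta8^{1-j},\ a_--\delta8^{-j}].$$

Let $g=4^j$ on $W_j^\pm$ and $g=1$ elsewhere. Put $B=\int g\,d\nu\ge1$. Integrating over $a$ gives

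$$\int B\,da\le1+\ell+14\delta\le3,\qquad\int\bigl(f(a_-)+f(a_+)\bigr)\,da\le4s.$$

Let $H(I)$ count the mutations of $H$ in $I$. The bound on $\ell$ implies $s\le T/4$, so

$$\int H(I)\,da=\ell|H|\ge\ell T/4=700Rms.$$

We can therefore fix $a$, not the position of a gene, such that

$$H(I)\ge100Rm\bigl(sB+f(a_-)+f(a_+)\bigr). \tag{13}$$

In particular $I$ contains a gene $x$. We follow its line.

*Step 2: the schedule.* Draw $Y_0^-,Y_0^+$ independently from $\pi'$. Start with the haplotype which copies $Y_0^-$ to the left of $I$, is mutation-free on $I$, and copies $Y_0^+$ to the right. By monotonicity, its survival probability is a lower bound for $S_t(0)$.

Divide time into rounds $i=1,2,\dots$. The *level* of round $i$ is one plus the exponent of 2 in $i$. A round of level $j$ consists of:

- $m$ *ordinary* generations, with partner in $G$ and no crossover in $J$;
- a right *renewal*, if $W_j^+\subset(0,1)$: one generation with partner in $G'$ and a single crossover in $W_j^+$;
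- a left renewal, defined in the same way with $W_j^-$.

In every generation we also require that the line's own haplotype receive no mutation in $I$.

Since $R|J|\le1/2$, an ordinary generation meets its requirements with probability at least $q\,e^{-\psi(\nu(I))-2R|J|}$. For a renewal we keep only the uniform part of the crossover distribution guaranteed by (1). This has weight at least $(q/2)\,p\,|W_j^\pm|\,e^{-\psi(\nu(I))}$.

Condition on all these requirements, ignoring death for the moment. Partners, crossover sets and mutation pairs remain independent. Partners have distribution $\pi$ or $\pi'$. Renewal crossovers are uniform in their windows, and ordinary crossovers have intensity at most $2R$. The intensity of $M+M'$ is at most $U\nu$.

The ends of the genome cause no difficulty. If $W_j^\pm$ meets $(0,1)$, all renewals of higher level on that side take place. If part of $(0,1)$ lies outside $J$ on one side, all renewals on that side take place.

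*Step 3: the mosaic.* Apart from mutations which arose after the start, the line is a mosaic of pieces from *donors*, namely $Y_0^\pm$ and earlier partners. The pieces meet at junctions. Let $Y^{\rm last}$ be the donor at position 1, taken as $Y_0^+$ if $a_+\ge1$. Summing over the pieces, the number of mutations in the mosaic is

$$|H|-H(I)+d_{Y_0^-}(a_-)-d_{Y_0^+}(a_+)+d_{Y^{\rm last}}(1)+\sum_{\text{junctions }z}\bigl(d_{\rm left}(z)-d_{\rm right}(z)\bigr). \tag{14}$$

Here "left" and "right" denote the two donors at the junction. They do not change while the junction exists.

A renewal replaces everything beyond its crossover. Thus each ordinary junction disappears by the end of its round, and at the start of a round the part outside $J$ has at most two donors, both in $G'$. Between two rounds of the same level there is one of higher level. Thus each side has at most one renewal junction of each level at any time.

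*Step 4: fitting the renewals.* At a renewal of level $j$ with crossover $z$, the old donor at $z$ is the partner of the latest higher-level renewal on that side, or $Y_0^\pm$ if there was none. Its index is therefore fixed by the schedule. We require that the old and new donors have the same value of

$$\phi(Y)=\lfloor2^jd_Y(z)/s\rfloor.$$

The renewal junctions then contribute at most $2\sum_js2^{-j}=2s$ to (14). We also require $|d_{Y_0^\pm}(a_\pm)|\le2f(a_\pm)$. Each of these two initial conditions has probability at least $1/2$.

An integer variable with mean absolute value at most $L$ has entropy at most $1+\ln(1+2L)$, by comparison with the distribution proportional to $e^{-|k|/L}$. Here we may take $L=1+2^jf(z)/s$. Averaging over $z$ in the window and using concavity, the mean entropy of $\phi$ is at most

$$1+\ln\bigl(3+2^{j+2}/|W_j^\pm|\bigr)\le C(j+\ln m).$$

The levels of the first $r$ rounds sum to at most $2r$. Apply Lemma 3 on each side, and then Jensen's inequality to the crossover positions. All requirements of this step hold for $r$ rounds with probability at least $\frac14e^{-Cr\ln m}$.

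*Step 5: ordinary partners and new mutations.* For round $i$ define

$$V_i=\sum_{\text{ordinary}}\Bigl[|d_Y(1)|+\sum_{z\in\Gamma}\bigl(|d_Y(z)|+|d_{\rm old}(z)|\bigr)\Bigr]+\sum_{\text{all}}\int g\,d(M+M').$$

The sums run over the generations of that round, $Y$ is the partner, and "old" is the line's donor at $z$ before the crossover.

Condition on $Y_0^\pm$ and on all renewal partners and renewal crossovers. By Step 3 the $V_i$ are then independent. The old donor at $z$ is one of two fixed members of $G'$ or an earlier ordinary partner of the round. Which one it is depends only on the crossovers. Hence $\int_{(0,1)\setminus J}E|d_{\rm old}(z)|\,dz\le5s$, and

$$EV_i\le m(s+12Rs)+(m+2)UB\le15RmsB.$$

We require $V_i\le v:=30RmsB$ in every round. By Markov's inequality this costs at most a factor 2 per round.

Consider a mutation which arose in round $i-k$, with $k\ge1$, and is still on the line in round $i$. We claim that $g\ge k^2$ at its position. For $k=1$ this is clear. For $k\ge2$ it has stayed through $k-1$ complete rounds, so it lies in some window $W_j^\pm$. Among any $2^j$ consecutive rounds one has level above $j$, and that round would remove it. Thus $k\le2^j$, which proves the claim.

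Consequently, at most $\sum_{k\ge1}v/k^2\le2v$ mutations which arose in earlier rounds are still present.

*Step 6: survival.* Consider a zygote in round $i$. The quantity $V_i$ covers the ordinary junctions and the mutations of the current round. It also covers the terms $d(1)$ of the last donor and of the current partner, if these are ordinary partners. Otherwise each of these terms is at most $2s$. Adding the partner's $|H|+d_Y(1)$ mutations to (14), we get

$$\begin{aligned}N&\le2|H|-H(I)+2f(a_-)+2f(a_+)+6s+3v\\&\le T-H(I)+2f(a_-)+2f(a_+)+8s+90RmsB\ \le\ T,\end{aligned}$$

where the last step is (13). So the line survives whenever all requirements hold.

If $r$ rounds last $t$ generations, then $t\ge mr$. Collecting the factors from Steps 2, 4 and 5 gives

$$S_t(0)\ge\tfrac14\Bigl(q\,e^{-\psi(\nu(I))-2R|J|}\Bigr)^te^{-Cr\ln m}.$$

Now use $\rho_x\le w$, together with $2R|J|=2R\ell+1/(2m)$ and $\psi(\nu(I))\le\psi(b)+U\kappa\ell/2$. This gives (12). ∎

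## V. Bounds on the Load

*Proof of Theorem 1.* Follow a gene of mutational share $b$. A surviving line can receive at most $T$ mutations there. By (3) and Markov's inequality, for $0<\zeta<1$,

$$w^t\le\zeta^{-T}e^{-t\psi(b(1-\zeta))}.$$

Letting $t\to\infty$ and then $\zeta\to0$ gives $\Lambda\ge\psi(b)$.

For the upper bound in (4) we may assume $\Lambda>1$, so that $\sigma\le2U$. Use Lemma 2(b), and Lemma 4 with $m=2$ and $s=CU$. If $\ell\le1/(4R)$, then

$$\Lambda\le\psi(b)+\Lambda/2+C(1+\xi),$$

which is (4). Otherwise $U\ge cT$, and Lemma 1 gives $\Lambda\le U\le C\xi$.

For (5), let the constants also depend on an upper bound for $Ub$. Since $2\psi(b)\le Ub$, (4) gives $\Lambda\le C$. Hence $w\ge c$ and $1-w\ge c\Lambda$. By Lemma 2(a), we may use Lemma 4 with $q=1$ and $s=CU/\Lambda$. For every integer $m\ge2$ this gives

$$\Lambda\le\psi(b)+C\,\frac{m\xi}{\Lambda}+C\,\frac{\ln m}m. \tag{15}$$

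If the condition on $\ell$ fails, then $m\xi/\Lambda\ge c$, and (15) follows instead from $\Lambda\le C$.

Put $\varepsilon=(\xi\ln(1/\xi))^{1/3}$. If $\Lambda\le\varepsilon$, we are done. Otherwise take $m=1+\lceil\ln(1/\xi)/\varepsilon\rceil$. Both error terms in (15) are then at most $C\varepsilon$. ∎

*Proof of Theorem 2.* The upper bound is in Lemma 1, whose proof does not use (1). For the lower bound we use the Poisson identity $E[kF(k)]=\lambda E[F(k+1)]$, where $k$ is Poisson with mean $\lambda$.

By (7), some gene $x$ with $\nu_x>0$ carries on average at most $\nu_xT/2$ mutations per gamete. Start its line with distribution $\gamma$ and run it for $\tau=\lceil T/u\rceil$ generations. Let $N_t$ and $K_t$ be the values of $N$ and $K$ in generation $t$, and let $A$ be the event of survival. By (3), $\Pr(A)=w^\tau$, and given $A$ the final gamete has distribution $\gamma$.

The line keeps all mutations which it receives at $x$. One extra such mutation does no harm if all $N_t<T$. The Poisson identity therefore gives

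$$\nu_xT/2\ge\tau u\nu_x\Pr(\text{all }N_t<T\mid A).$$

Hence $\sum_t\Pr(N_t=T\mid A)\ge1/2$.

An extra mutation anywhere in zygote $t$ is fatal if $N_t=T$, and it never rescues a line. The same identity gives $E[K_t\mid A]\le U\Pr(N_t<T\mid A)$. Thus $\Sigma=\sum_tK_t$ satisfies $E[\Sigma\mid A]\le\tau U-U/2$.

Unconditionally $\Sigma$ is Poisson with mean $\tau U$. For $\theta>0$, Jensen's inequality yields

$$w^\tau e^{-\theta(\tau U-U/2)}\le Ee^{-\theta\Sigma}\le e^{\tau U(-\theta+\theta^2/2)}.$$

Taking $\theta=1/(2\tau)$ gives $\Lambda\ge U/(8\tau^2)$. ∎

For comparison, consider Redfield's original recursion with truncation, in which each mutation enters the gamete independently with probability $1/2$. Start it without mutations. Call a distribution $Q$ ultra-log-concave if $k!\,Q(k)$ is log-concave without internal zeros. Poisson distributions have this property. It is preserved by truncation and limits, by convolution [14], and by binomial thinning [15]. Hence $N$ has such a distribution in any stationary limit.

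The logarithmic derivative of $E\zeta^N$ is the mean of the nonincreasing function $(k+1)Q(k+1)/Q(k)$ under weights proportional to $Q(k)\zeta^k$. So $\ln E\zeta^N$ is concave, and $E\zeta^N\le e^{(\zeta-1)EN}$. Jensen's inequality now gives

$$w\,e^{-\theta E^*N}\le e^{(-\theta+\theta^2/2)EN}.$$

Using $EN-E^*N=U$ and taking $\theta=U/EN$, we get

$$\Lambda_{\rm free}\ge\frac{U^2}{2(T+U)}.$$

For $\sqrt T\le U\le T$ and $n\ge\sqrt T$ equally spaced, equally mutable genes, (4) gives $\Lambda\le CU^2/T$. In this whole range the load with one crossover is therefore at most a constant times the load with free recombination.

## VI. Summary

Under truncation selection, one crossover per meiosis lets a sexual population with enough genes sustain a mutation rate of order $\sqrt T$. This is the order allowed by free recombination, and no logarithm of $T$ or of $n$ is lost. The asexual limit does not grow with $T$ at all. For a fixed genome, eq. (6) gives the exact large-threshold fitness and decides whether sex repays its twofold cost. The recessivity and mate choice used in ref. 2 are not needed.

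The results concern stationary states of an infinite population whose mutations add up. We have not proved uniqueness of these states or convergence to them, and we have not treated dominance, saturating bits or overlapping generations. The constants are too large to give numerical estimates at the small thresholds used in simulations. For linked genes, the range between $T^{1/2}$ and $T^{2/3}$ remains open.
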